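\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\slth}{\widehat{\mathfrak{sl}}_2}
\newcommand{\isoto}{\overset{\sim}{\longrightarrow}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
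\DeclareMathOperator{\Ann}{Ann}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}
\title[A functional model in all types and at all levels]
{A functional model for tensor products of highest and lowest
weight modules over quantum affine algebras, in all types and at all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $V(\xi)$ and $V(-\eta)$ be integrable highest and lowest weight modules
of levels $k$ and $-k$ over an arbitrary quantum affine algebra, with $q$
generic. We identify the completion of $V(\xi)\otimes V(-\eta)$ with the space
of all families of Laurent polynomial maps, indexed by words in the fundamental
modules, that satisfy the exchange, annihilation and bound state conditions.
The case of $\slth$ and $k=1$ is a theorem of Feigin, Jimbo, Kashiwara, Miwa,
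Mukhin and Takeyama. No condition on derivatives is needed, even when the
$R$-matrices have multiple poles. We also show that the completed level zero
algebra is the full commutant of the $R$-matrices, the duality pairings and
the three-point couplings.
\end{abstract}
\maketitle

\section{Introduction}

Let $U$ be a quantum affine algebra, twisted or untwisted, with $q$ generic,
and let $W_i$ be its fundamental modules. A word $\bi=(i_1,\dots,i_m)$,
possibly empty, determines the module
$T_\bi=W_{i_1,z_1}\otimes\dots\otimes W_{i_m,z_m}$ of vector valued Laurent
polynomials in $z_1,\dots,z_m$. Given dominant integral weights $\xi,\eta$ of
the same level $k$, put
\[
\Hc_\bi=\{\psi\in T_\bi\mid \wt\psi=\xi-\eta,\
f_i^{\langle h_i,\xi\rangle+1}\psi=0\text{ for all }i\}.
\]
We study families $P=(P_\bi)$ subject to four conditions.
\begin{enumerate}
\item[(i)] $P_\bi:\Hc_\bi\to T_\bi$ is linear over the ring of Laurent
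polynomials.
\item[(ii)] $P$ commutes with the $R$-matrix of any two adjacent factors.
\item[(iii)] If two adjacent variables are specialized to $az,bz$, then $P$
commutes with every homomorphism from $W_{i,az}\otimes W_{j,bz}$ to the trivial
module.
\item[(iv)] In the same way, $P$ commutes with every homomorphism
$W_{i,az}\otimes W_{j,bz}\to W_{l,z}$, and, in the twisted types, with the
isomorphisms $W_{i,az}\simeq W_{i,z}$.
\end{enumerate}
Section \ref{sub:Z} spells these out. Conditions (ii)--(iv) are algebraic
counterparts of Watson's equation and of the kinematical and bound state
residue conditions for form factors \cite{S}. The couplings in (iv) are the
subject of Dorey's rule \cite{CP}. Write $\Zc$ for the space of all such
families.

For $\slth$ and $k=1$, the module $\Hc_\bi$ has rank at most one, (iv) is
empty, and $P$ can be written as a sequence of symmetric polynomials. Feigin,
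Jimbo, Kashiwara, Miwa, Mukhin and Takeyama \cite[Theorem 3.7]{F6} proved that
these sequences form the completion of $V(\xi)\otimes V(-\eta)$ along a
filtration $(F_n)$ whose subquotients are level zero extremal weight modules.
By the work of Beck and Nakajima \cite{BN}, such a filtration exists in every
type and at every level. A related filtration of $V(\xi)$ at $q=1$ is due to
Kato and Loktev \cite{KL}. These results describe the subquotients, but they
do not say which families of polynomials come from the tensor product.

Our main result (Theorem \ref{thm:main}) answers this in general. For every $U$
and all $\xi,\eta$, there is an isomorphism of $U$-modules
\begin{equation}\label{eq:intro}
\varprojlim_n\ \bigl(V(\xi)\otimes V(-\eta)\bigr)/F_n\ \isoto\ \Zc .
\end{equation}
If $\Hc_\bi$ is replaced by all of $T_\bi$, the same conditions describe the
completion of the level zero quotient of $U$ (Theorem \ref{thm:commutant}).
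The results closest to this second theorem are affine Schur--Weyl duality in
type $A$ \cite{GV} and the work of Fujita \cite{Fu} and Naoi \cite{N}. In
particular, Naoi shows that $U$ has dense image in the commutant of a quiver
Hecke algebra acting in the formal neighbourhood of finitely many points. His
equivalence of categories is an essential input here.

As in \cite{F6}, we compare the two sides of \eqref{eq:intro} one graded piece
at a time. The point is to show that the first non-zero member of a family
stays regular when an $R$-matrix is applied to it. For $\slth$ the $R$-matrix
has a single simple pole, and (iii) kills the residue. In general there are
poles that correspond to none of the maps in (iii) and (iv), and there are
multiple poles. For the central node of $D_4^{(1)}$ the denominator is
$(z-q^2)(z-q^4)^2(z-q^6)$. One therefore needs relations among derivatives of
the $P_\bi$, and none has been imposed. We show that they follow from the
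conditions on longer words. This agrees with the principle, going back to
\cite{CT}, that higher poles are accounted for by three-point couplings.

Every pole other than the duality pole lies in a Hernandez--Leclerc category
$\Cc_{\mathcal Q}$. We prove that the functor
$\Hom_U(V(\xi)\otimes V(-\eta),-)$ is exact on $\Cc_{\mathcal Q}$, by rotating
tensor factors until they are in general position. Exactness allows us to
extend $P$ to a natural transformation on the whole of $\Cc_{\mathcal Q}$, and
naturality removes the pole.

The parameter $q$ is an indeterminate throughout. We do not extend the theorem
of \cite{F6} at $q=\sqrt{-1}$.

Section 2 puts the filtration in the form that we need. Section 3 contains the
main theorems and their proofs, and ends with a version for $\slth$ at level
$k$ in terms of symmetric polynomials. The results quoted from the literature
are stated in the Appendix.

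\section{Filtration by height}

\subsection{Notation}
Fix an affine Cartan matrix with index set $I=I_0\sqcup\{0\}$, simple roots
$\alpha_i$, simple coroots $h_i$, null root $\sum n_i\alpha_i$ and central
element $\sum n_i^\vee h_i$. We use Kac's numbering, reversed in type
$A^{(2)}_{2r}$, so that $n_0=1$. Put $h^\vee=\sum n_i^\vee$ and
$q_i=q^{n_i^\vee/n_i}$. The ground field $K$ is the algebraic closure of
$\C(q)$ in $\bigcup_m\C((q^{1/m}))$. The algebra $U$ has generators
$e_i,f_i,t_i^{\pm1}$ $(i\in I)$ and the coproduct
\[
e_i\mapsto e_i\otimes t_i^{-1}+1\otimes e_i,\quad
f_i\mapsto f_i\otimes1+t_i\otimes f_i,\quad t_i\mapsto t_i\otimes t_i.
\]
Weights are taken modulo the null root, and $t_i$ acts on the weight space
$N[\mu]$ by $q_i^{\langle h_i,\mu\rangle}$. Apart from $V(\xi)$ and $V(-\eta)$,
modules are integrable and of level zero.

Let $\W$ be the Weyl group and $2\rho^\vee$ the sum of the positive coroots of
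the finite root system on $I_0$. The \emph{height} of a level zero weight is
$|\mu|=\max_{w\in\W}\langle2\rho^\vee,w\mu\rangle\in\Z_{\ge0}$. There are
finitely many weights of each height. Since $2\rho^\vee$ is regular,
\begin{equation}\label{eq:hull}
|\mu|<|\lambda|\quad\text{if $\mu$ is in the convex hull of $\W\lambda$ and
$\mu\notin\W\lambda$.}
\end{equation}
For level zero weights, `dominant' refers to $I_0$.

For $a\in K^\times$, let $N_a$ be the module $N$ with $e_0,f_0$ replaced by
$ae_0,a^{-1}f_0$. For a variable $z$, the same rule defines a module $N_z$ on
$N\otimes K[z^{\pm1}]$. Let $W_i$ $(i\in I_0)$ be the fundamental module with
dominant extremal weight $\varpi_i$ \cite{K1}, and put $W_{i,a}=(W_i)_a$. The
$W_{i,a}$ are also called fundamental. There is $\nu_i\in\{1,2,3\}$ such that
$W_{i,a}\simeq W_{i,b}$ if and only if $a^{\nu_i}=b^{\nu_i}$. In the untwisted
types $\nu_i=1$.

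For a word $\bi=(i_1,\dots,i_m)$ in $I_0$, the module $T_\bi$ is free over
$\Oc=K[z_1^{\pm1},\dots,z_m^{\pm1}]$. Put $\wt\bi=\sum_r\varpi_{i_r}$ and
$|\bi|=|\wt\bi|$. The height of words is additive. The weights of $T_\bi$ lie
in the convex hull of $\W\wt\bi$, and $T_\bi[\wt\bi]=\Oc u$, where $u$ is the
product of the dominant extremal vectors.

Let $T_\bi(a)$ be the specialization at $a\in(K^\times)^m$. We call it
\emph{cyclic} if $u$ generates it, and \emph{cocyclic} if every non-zero
submodule contains $u$. A \emph{jet at $(\bi,a)$} is a module
$T_\bi/\fa T_\bi$, where the ideal $\fa\subset\Oc$ contains a power of the
maximal ideal of $a$.

The normalized $R$-matrix $\check R_{ij}(z_2/z_1)$ is the rational intertwiner
from $W_{i,z_1}\otimes W_{j,z_2}$ to $W_{j,z_2}\otimes W_{i,z_1}$ sending $u$ to
$u$. Let $d_{ij}(z)$ be its denominator and put $\br_{ij}=d_{ij}\check R_{ij}$.
If $d_{ij}(b/a)d_{ji}(a/b)\neq0$, then
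$W_{i,a}\otimes W_{j,b}\simeq W_{j,b}\otimes W_{i,a}$.

\subsection{Extremal weight modules}\label{sub:ext}
Let $\Sc_n$ be the quotient of $U$ by the ideal generated by those Laurent
polynomials in the $t_i$ that vanish at all level zero weights of height
$\le n$. Its modules are the integrable modules having only such weights. It
contains the weight projectors $1_\mu$, and it inherits the anti-involution
that exchanges $e_i$ with $f_i$ and fixes $t_i$. The weights of an integrable
module are $\W$-stable, so
\begin{equation}\label{eq:ker}
\ker(\Sc_n\to\Sc_{n-1})=\sum_\lambda\Sc_n1_\lambda\Sc_n ,
\end{equation}
where $\lambda$ runs over the dominant weights of height $n$.

Fix such a $\lambda$ and a word $\bi$ of weight $\lambda$ and length $m$. Write
$\Sc=\Sc_n$ and $T=T_\bi$. Let $\KK$ be the fraction field of $\Oc$, and put
\[
\TT=T\otimes_\Oc\KK,\qquad D=\dim_\KK\TT,\qquad \Delta=Uu\subset T.
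\]
We add a subscript $\lambda$ when several weights are in play.

\begin{lem}\label{lem:local}
Let $\fp\subset\Oc$ be a prime ideal and $a$ a point of its zero set.
\begin{enumerate}
\item If $T(a)$ is cyclic, then $T_\fp=\Oc_\fp\Delta$.
\item If $T(a)$ is cocyclic, there are $g_1,\dots,g_D\in1_\lambda\Sc$ such that
$v\mapsto(g_sv)_s$ is an isomorphism $T_\fp\to(\Oc_\fp u)^D$. Hence $T_\fp$
contains every $U$-submodule $N\subset\TT$ with $N[\lambda]\subset\Oc u$.
\end{enumerate}
\end{lem}
\begin{proof}
In (1), some $D$ elements of $\Delta$ specialize to a basis of $T(a)$. In (2),
some $D$ elements of $1_\lambda\Sc$ give a basis of $\Hom_K(T(a),Ku)$. A square
matrix over $\Oc$ that is invertible at $a$ is invertible over $\Oc_\fp$.
\end{proof}

Taking $\fp=0$ and using Proposition \ref{A:R}, we see that $\TT$ is a simple
$U\otimes\KK$-module. For $\sigma\in\mathfrak S_m$ let $T^\sigma$ be the tensor
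product of the modules $W_{i_r,z_r}$ in the order
$r=\sigma(1),\dots,\sigma(m)$. There is a unique isomorphism
$T^\sigma\otimes\KK\simeq\TT$ fixing $u$, and it is a product of normalized
$R$-matrices. We use it to view every $T^\sigma$ as a lattice in $\TT$. Lemma
\ref{lem:local} applies to each of them.

Let $G$ be the group of automorphisms of $\Oc$ generated by the transpositions
$z_r\leftrightarrow z_s$ with $i_r=i_s$ and the substitutions
$z_r\mapsto\omega z_r$ with $\omega^{\nu_{i_r}}=1$. Put $R=\Oc^G$. Each element
of $G$ lifts uniquely to a semilinear $U$-automorphism of $\TT$ fixing $u$. The
lift is composed of normalized $R$-matrices, renamings of variables, and the
isomorphisms $W_{i,\omega z}\simeq W_{i,z}$. It fixes $\Delta$ pointwise.

\begin{lem}\label{lem:cell}
\begin{enumerate}
\item The map $g\mapsto gu$ is an isomorphism $\Sc1_\lambda\to\Delta$, and it
identifies the algebra $1_\lambda\Sc1_\lambda$ with $R$. Both $\Sc1_\lambda$
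and $1_\lambda\Sc$ are free of rank $D$ over $R$.
\item A $G$-invariant vector of $\TT$ belongs to $\Delta$ if it lies in
$\Oc_\fp\Delta$ for every prime $\fp$ of codimension one.
\item For every $\Sc$-module $N$, restriction is a bijection
\[
\Hom_U(N,\TT)\longrightarrow\Hom_R(N[\lambda],\KK u).
\]
\item The map $\Sc1_\lambda\otimes_R1_\lambda\Sc\to\End_\Oc T$ is injective.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Let $\mu\in\W\lambda$ and $\pm\langle h_i,\mu\rangle\ge0$. Then $\mu$ lies
strictly between $\mu\pm\alpha_i$ and its image under the reflection $s_i$. So
$|\mu\pm\alpha_i|>n$ by \eqref{eq:hull}. Thus $1_\lambda$ is an extremal vector
of $\Sc1_\lambda$, and we get surjections
$V(\lambda)\to\Sc1_\lambda\to\Delta$ from the extremal weight module. By
Proposition \ref{A:BN} they are bijective, $\Delta$ is $R$-free of rank $D$, and
$\Delta[\lambda]=Ru$. The anti-involution induces an automorphism of $R$ and
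exchanges $\Sc1_\lambda$ with $1_\lambda\Sc$.

(2) An $R$-basis of $\Delta$ spans $\TT$, so it is a $\KK$-basis. The
coordinates of the given vector in this basis lie in $\bigcap_\fp\Oc_\fp=\Oc$
and are $G$-invariant.

(3) The natural map $\TT\to\Hom_R(1_\lambda\Sc,\KK u)$ is injective because
$\TT$ is simple. Both sides have dimension $D$, so it is bijective. Now use
the adjunction for coinduced modules.

(4) By the proofs of (2) and (3), $R$-bases of $\Sc1_\lambda$ and
$1_\lambda\Sc$ give $\KK$-bases of $\TT$ and of its dual.
\end{proof}

\subsection{Filtration of $V(\xi)\otimes V(-\eta)$ and intertwining operators}
Fix dominant integral weights $\xi,\eta$ of level $k\ge0$. Put
$\xi_i=\langle h_i,\xi\rangle$, $\eta_i=\langle h_i,\eta\rangle$,
$\zeta=\xi-\eta$ and $M=V(\xi)\otimes V(-\eta)$. For a module $N$ define
\[
\partial:N[\zeta]\to N^{I},\quad v\mapsto(f_i^{(\xi_i+1)}v)_{i\in I},
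\qquad H(N)=\ker\partial .
\]
Thus $\Hc_\bi=H(T_\bi)$. By \cite[\S23.3]{L}, $M$ is generated by the vector
$v=u_\xi\otimes u_{-\eta}$ of weight $\zeta$, with the defining relations
$f_i^{\xi_i+1}v=0$ and $e_i^{\eta_i+1}v=0$. For a vector of weight $\zeta$ in
an integrable module these two relations are equivalent. Hence
\begin{equation}\label{eq:H}
H(N)=\Hom_U(M,N).
\end{equation}
This is the usual description of the space of $q$-vertex operators \cite{DJO}.
We write $\psi(x)$ for the value of $\psi\in H(N)$ at $x\in M$.

Let $F_n\subset M$ be the submodule generated by the weight spaces of height
$\ge n$. Then $F_0=M$ and $M/F_{n+1}=\Sc_n\otimes_UM$. Put
\[
\widehat M=\varprojlim M/F_n .
\]
For $\slth$ and $k=1$ this is the filtration of \cite{F6}, by Theorem 2.3 of
that paper. It follows from \cite{BN} that $\bigcap F_n=0$ (see
\cite[\S A.2]{F6}), so that $M\subset\widehat M$; the proofs below do not use
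this. The next proposition is also essentially contained in \cite{BN}. We prove
it because we need the maps $\psi_{\lambda,s}$.

\begin{prop}\label{prop:gr}
For each dominant $\lambda$ of height $n$, the $R_\lambda$-module
$(M/F_{n+1})[\lambda]$ has a finite basis $(c_{\lambda,s})_s$. There is a unique
$\KK$-basis $(\psi_{\lambda,s})_s$ of $H(\TT_\lambda)$ with
$\psi_{\lambda,s}(c_{\lambda,t})=\delta_{st}u$. The maps $\psi_{\lambda,s}$
give an isomorphism
\[
F_n/F_{n+1}\isoto\bigoplus_{\lambda,s}\Delta_\lambda .
\]
\end{prop}
\begin{proof}
By \eqref{eq:H},
$M/F_{n+1}=\Sc1_\zeta/\sum_i\Sc f_i^{\xi_i+1}1_\zeta$. The anti-involution
carries its $\lambda$-weight space to the $\zeta$-weight space of
$\Delta/\sum_ie_i^{\xi_i+1}\Delta$.

Decompose $\Delta$ by weight and by isotypic type for $e_i,f_i,t_i^{\pm1}$. The
pieces are $R$-submodules, and $e_i^{\xi_i+1}\Delta$ is the sum of some of them.
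It is therefore a direct summand of the torsion-free $R$-module $\Delta$. In
the notation of Proposition \ref{A:BN}, it contains $\theta v_b$ if and only if
it contains $v_b$. Since it is spanned by global basis vectors, it is the
$R$-span of some of the $v_b$. So the quotient above is free, with a subset of
the $v_b$ as a basis. This gives the $c_{\lambda,s}$, and Lemma
\ref{lem:cell}(3) gives the $\psi_{\lambda,s}$.

By \eqref{eq:ker}, the elements of $F_n/F_{n+1}$ are the sums
$x=\sum g_{\lambda,s}c_{\lambda,s}$ with $g_{\lambda,s}\in\Sc1_\lambda$. No other
dominant weight of height $n$ occurs in $\TT_\lambda$, so
$\psi_{\lambda,s}(x)=g_{\lambda,s}u$. The last assertion now follows from Lemma
\ref{lem:cell}(1).
\end{proof}

\section{Functional model}

\subsection{The space $\Zc$}\label{sub:Z}
An \emph{exchange map} $T_{\bi'ij\bi''}\to T_{\bi'ji\bi''}$ applies $\br_{ij}$
to two adjacent factors and then interchanges the names of their variables.

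A \emph{vertex} is a non-zero, hence surjective, homomorphism of one of the
forms
\[
W_{i,a}\otimes W_{j,b}\to K,\qquad W_{i,a}\otimes W_{j,b}\to W_l,\qquad
W_{i,a}\to W_i .
\]
Substitute $az,bz$ for the variables of two adjacent factors (or $az$ for the
variable of one factor) and apply a vertex. This gives the \emph{vertex maps}
\[
T_{\bi'ij\bi''}\to T_{\bi'\bi''}\otimes K[z^{\pm1}],\quad
T_{\bi'ij\bi''}\to T_{\bi'l\bi''},\quad
T_{\bi'i\bi''}\to T_{\bi'i\bi''}.
\]
In the last two cases $z$ is the variable of the middle factor. All these maps
are $U$-linear, so they preserve the subspaces $H(\cdot)$.

Let $\Zc$ be the space of families $P=(P_\bi)$,
$P_\bi\in\Hom_\Oc(\Hc_\bi,T_\bi)$, such that
\begin{equation}\label{eq:axiom}
\pi(P\psi)=P(\pi\psi)\qquad(\psi\in\Hc_\bi)
\end{equation}
for every exchange map and every vertex map $\pi$ with source $T_\bi$. For a
vertex of the first kind, $P_{\bi'\bi''}$ is extended $K[z^{\pm1}]$-linearly.
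The algebra $U$ acts on $\Zc$ by $(gP)_\bi=g\circ P_\bi$. The formula
\[
\varphi(x)_\bi\,\psi=\psi(x)\qquad(x\in M,\ \psi\in\Hc_\bi)
\]
defines a $U$-linear map $\varphi:M\to\Zc$. Let $\Zc_n$ consist of the families
with $P_\bi=0$ whenever $|\bi|<n$. Then $\varphi(F_n)\subset\Zc_n$. Each equation
\eqref{eq:axiom} involves only two words, so $\Zc=\varprojlim\Zc/\Zc_n$.

\begin{thm}\label{thm:main}
For every quantum affine algebra $U$ and all dominant integral weights
$\xi,\eta$ of the same level, $\varphi$ induces isomorphisms of $U$-modules
\[
F_n/F_{n+1}\isoto\Zc_n/\Zc_{n+1}\quad(n\ge0),\qquad \widehat M\isoto\Zc .
\]
\end{thm}

We deduce the theorem from the following statement, whose proof occupies
Sections \ref{sub:rot}--\ref{sub:key}.

\begin{prop}\label{prop:key}
Let $P\in\Zc_n$, and let $\bi=ij\bl$ be a word of height $n$ beginning with the
letters $i,j$. For every $\psi\in\Hc_\bi$, the vector
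$\check R_{ij}(z_2/z_1)P_\bi\psi$ is a Laurent polynomial.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The second isomorphism follows from the first. Injectivity of the first is
contained in Proposition \ref{prop:gr}, because
$H(\TT)=\Hc_\bi\otimes_\Oc\KK$.

Let $P\in\Zc_n$. Fix a dominant $\lambda$ of height $n$, and use the notation of
Section \ref{sub:ext}. By \eqref{eq:axiom}, the members of $P$ indexed by the
words of weight $\lambda$ all induce the same $\KK$-linear map
$P:H(\TT)\to\TT$. This map commutes with $G$ and sends $H(T^\sigma)$ into
$T^\sigma$ for every $\sigma$. We claim that
\begin{equation}\label{eq:claim}
P\psi_{\lambda,s}\in\Delta .
\end{equation}
By its uniqueness, $\psi_{\lambda,s}$ is $G$-invariant, and hence so is
$P\psi_{\lambda,s}$. By Lemma \ref{lem:cell}(2), it remains to localize at a
prime $\fp$ of codimension one.

By Proposition \ref{A:R}(1), there is at most one ordered pair $(r,r')$ of
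distinct indices with $d_{i_ri_{r'}}(z_{r'}/z_r)\in\fp$. Choose a zero $a$ of
$\fp$ at which the denominators of all the other ordered pairs are non-zero. If
there is no such pair, put $\sigma=\tau=\mathrm{id}$. Otherwise let $\sigma$ be
an ordering that begins with $r,r'$, and let $\tau$ be obtained from it by
interchanging these two entries. In both cases $T^\sigma(a)$ is cocyclic and
$T^\tau(a)$ is cyclic, by Proposition \ref{A:R}(2). In both cases
\[
P\bigl(H(T^\sigma)\bigr)\subset T^\tau ;
\]
in the second case this is Proposition \ref{prop:key}. The $\lambda$-weight
space of $\psi_{\lambda,s}(M)$ is $Ru$. So Lemma \ref{lem:local}(2) gives
\begin{equation}\label{eq:psi}
\psi_{\lambda,s}\in H(T^\sigma_\fp)=H(T^\sigma)_\fp .
\end{equation}
Hence $P\psi_{\lambda,s}\in T^\tau_\fp=\Oc_\fp\Delta$ by Lemma
\ref{lem:local}(1). This proves \eqref{eq:claim}.

By Proposition \ref{prop:gr} there is $x\in F_n$ with
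$\psi_{\lambda,s}(x)=P\psi_{\lambda,s}$ for all $\lambda,s$. Then
$P-\varphi(x)$ vanishes on a basis of each $H(\TT_\lambda)$, so it lies in
$\Zc_{n+1}$.
\end{proof}

The same argument, without the level restriction, gives a double centralizer
theorem. The changes are listed at the end of Section \ref{sub:key}.

\begin{thm}\label{thm:commutant}
The action on the modules $T_\bi$ identifies $\varprojlim\Sc_n$ with the algebra
of all families in $\prod_\bi\End_\Oc T_\bi$ that commute with the exchange maps
and the vertex maps.
\end{thm}

\subsection{Rotation of tensor factors}\label{sub:rot}
Put $p=q^{2(k+h^\vee)}$. The map in the next lemma is the cyclic shift that
underlies the quantum Knizhnik--Zamolodchikov equation \cite{FR}.

\begin{lem}\label{lem:rot}
For any modules $N,N'$ there is a linear isomorphism
$H(N\otimes N')\simeq H(N'_p\otimes N)$.
\end{lem}
\begin{proof}
Put $p_0=p$ and $p_i=1$ for $i\in I_0$. We have
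$\prod_{i}(p_iq_i^{-\xi_i-\eta_i-2})^{n_i}=1$, and $K^\times$ is divisible. So
the lattice of level zero weights has a character $\chi$ with
$\chi(\alpha_i)=p_iq_i^{-\xi_i-\eta_i-2}$ for all $i\in I$. Define linear
bijections $N\otimes N'\to N'_p\otimes N$ by
\[
\gamma(v\otimes v')=\chi(\wt v')\,v'\otimes v,\qquad
\gamma_i=\gamma\circ(1\otimes t_i^{\xi_i+1}).
\]
Fix $i$ and put $e=\xi_i+1$. It suffices to show that
$f_i^{(e)}\gamma=\gamma_if_i^{(e)}$ on vectors $v\otimes v'$ of weight $\zeta$.

Let $x=\langle h_i,\wt v\rangle$ and $x'=\langle h_i,\wt v'\rangle$. Then
$\xi_i+\eta_i+2=2e-x-x'$, and
\[
f_i^{(e)}(v\otimes v')=\sum_{r+s=e}q_i^{s(x-r)}f_i^{(r)}v\otimes f_i^{(s)}v' .
\]
Thus both sides are sums over $r+s=e$ of the vectors
$\chi(\wt v')p_i^{-s}f_i^{(s)}v'\otimes f_i^{(r)}v$, each multiplied by a power
of $q_i$. On the left the exponent is $r(x'-s)$. On the right it is
\[
s(x-r)+s(2e-x-x')+e(x'-2s)=r(x'-s).\qedhere
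\]
\end{proof}

Call $(\bi,a)$ \emph{separated} if $d_{i_ri_s}(p^ea_s/a_r)\ne0$ for all $r\ne s$
and all integers $e\ne0$. No condition is made for $e=0$.

\begin{lem}\label{lem:rank}
Let $(\bi,a)$ be separated, and let $\Oc_a$ be the local ring at $a$. For every
commutative $\Oc_a$-algebra $B$, the kernel, image and cokernel of $\partial$
on $T_\bi\otimes_\Oc B$ are free $B$-modules, and
$H(T_\bi\otimes_\Oc B)=\Hc_\bi\otimes_\Oc B$.
\end{lem}
\begin{proof}
We first show that, for all integers $0<e_1<\dots<e_m$,
\begin{equation}\label{eq:dim}
\dim H(T_\bi(a))=\dim H\bigl(T_\bi(p^{e_1}a_1,\dots,p^{e_m}a_m)\bigr).
\end{equation}
Say that the factor $W_{i_r,p^ea_r}$ has exponent $e$. Two moves preserve
$\dim H$. Adjacent factors with different exponents can be interchanged, since
$(\bi,a)$ is separated. By Lemma \ref{lem:rot}, the last factor can be put
first, with its exponent raised by one.

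Start with all exponents $0$, and treat $r=m,m-1,\dots,1$ in turn. At step $r$
the factors $r+1,\dots,m$ have their final exponents. Move them to the left, so
that factor $r$ is last. Rotate it to the front and move it back to the end, and
do this $e_r$ times. The interchanges are allowed, because its exponent lies in
$[1,e_r]$ while all the others are $0$ or greater than $e_r$. At the end the
exponents are distinct, and the original order can be restored. This proves
\eqref{eq:dim}.

The points on the right of \eqref{eq:dim} are Zariski dense, since $p$ is not a
root of unity. So the rank of $\partial$ at $a$ equals its generic rank. In
suitable bases over $\Oc_a$, the matrix of $\partial$ is therefore
$\left(\begin{smallmatrix}1&0\\0&0\end{smallmatrix}\right)$ in block form. The
lemma follows.
\end{proof}

\subsection{Extension to a Hernandez--Leclerc category}\label{sub:C}
We now use the sequence $(S_r)_{r\in\Z}$ of fundamental modules and the integer
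$\ell$ of Proposition \ref{A:seq}. Let $\Cc$ be the category generated by
$\ell$ consecutive members, as in Proposition \ref{A:KLR}. A \emph{point of
$\Cc$} is a pair $(\bj,a)$ with all $W_{j_r,a_r}$ in $\Cc$.

Every point of $\Cc$ is separated. Indeed, let $S_r,S_s\in\Cc$ and $e\ge1$.
Since $k\ge0$, Proposition \ref{A:seq}(2) gives $(S_s)_{p^e}\simeq S_t$ with
$t\ge s+2\ell>r+\ell$. By Proposition \ref{A:seq}(3), neither denominator of the
pair $S_r,S_t$ vanishes. The case $e\le-1$ follows by exchanging $r$ and $s$.

Fix a word $\bl$. Call a point $b$ for $\bl$ \emph{general} if the concatenation
$(\bj\bl,(a,b))$ is separated for every point $(\bj,a)$ of $\Cc$. This excludes
countably many hypersurfaces. As $K$ is uncountable, the general points are
Zariski dense. Fix one, and put $Y=T_\bl(b)$.

\begin{prop}\label{prop:exact}
The functor $N\mapsto H(N\otimes Y)$ is exact on $\Cc$.
\end{prop}
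\begin{proof}
In the notation of Proposition \ref{A:KLR}, fix $m$ and put $\A=\A_m$ and
$E=\widehat V_m\otimes Y$. The map $\partial:E[\zeta]\to E^I$ is a homomorphism
of right $\A$-modules. Let $Q$ be its kernel, image or cokernel. By Lemma
\ref{lem:rank}, $Q$ is free over $K[[x_1,\dots,x_m]]$. So the elementary
symmetric polynomials $y_1,\dots,y_m$ in the $x_r$, which are central in $\A$,
form a regular sequence on $Q$ (if $Q\neq0$).

Let $X$ be a nilpotent $\A$-module, and suppose that $\Tor_1^\A(Q,X)\ne0$. The
element $y_1$ acts nilpotently on this group, hence not injectively. The long
exact sequence of $0\to Q\to Q\to Q/Qy_1\to0$ then shows that
$\Tor_2^\A(Q/Qy_1,X)\neq0$. Continuing with $y_2,\dots,y_m$, we get
\[
\Tor^\A_{m+1}\bigl(Q/Q(y_1,\dots,y_m),X\bigr)\ne0 .
\]
This contradicts Proposition \ref{A:KLR}(4). Hence $\Tor_1^\A(Q,X)=0$.

The vanishing for the image and the cokernel gives
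\begin{equation}\label{eq:HE}
H(\Phi(X)\otimes Y)=H(E)\otimes_\A X .
\end{equation}
The vanishing for the kernel shows that this is exact in $X$. Finally, $\Phi$ is
an equivalence.
\end{proof}

For a homomorphism $g:T_\bj\to N$, let $\bar g:T_{\bj\bl}\to N\otimes Y$ be the
tensor product of $g$ with the specialization at $b$.

\begin{prop}\label{prop:nat}
Let $P\in\Zc$. There are linear maps
$\widetilde P_N:H(N\otimes Y)\to N\otimes Y$, natural in $N\in\Cc$, with the
following property. If a surjective homomorphism $g:T_\bj\to N$ factors through
a jet at a point $(\bj,a)$ of $\Cc$, then
\begin{equation}\label{eq:star}
\bar g(\Hc_{\bj\bl})=H(N\otimes Y),\qquad
\widetilde P_N\,\bar g\psi=\bar g\,P\psi\quad(\psi\in\Hc_{\bj\bl}).
\end{equation}
\end{prop}
\begin{proof}
Jets at points of $\Cc$ belong to $\Cc$, which is closed under extensions. Keep
the notation of the last proof. By Lemma \ref{lem:rank}, $H(E)$ is the direct
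sum, over the basic points $(\bj,a)$ of length $m$, of the modules obtained from
$\Hc_{\bj\bl}$ by specializing at $b$ and completing at $a$. So $P$ induces a map
$\widehat P:H(E)\to E$.

This map preserves the summands and is linear over their power series rings. It
commutes with the exchange maps of the first $m$ factors. Since $E$ is
torsion-free, it commutes with the generators of $\A$ described in Proposition
\ref{A:KLR}(3). Using \eqref{eq:HE}, put
$\widetilde P_{\Phi(X)}=\widehat P\otimes\mathrm{id}_X$. As $\Phi$ is an
equivalence, these maps, taken for all $m$, define a natural transformation on
$\Cc$.

By naturality and Proposition \ref{prop:exact}, property \eqref{eq:star} passes
from $N$ to its quotients. So we may assume that $g$ is the projection onto a
jet. For $X=\A/(y_1,\dots,y_m)^L$, the module $\Phi(X)$ is a direct sum of jets at
the basic points, and \eqref{eq:star} holds for these by construction. Every jet
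at a basic point is a quotient of one of them, for large $L$. This settles the
basic points.

Now let $(\bj,a)$ be any point of $\Cc$. By Proposition \ref{A:KLR}(2), there are
a basic point $(\bj',a')$ and a composite $\pi:T_{\bj'}\to T_\bj$ of vertex maps
of the second and third kinds whose substitution takes $a$ to $a'$. The map
$g\pi$ is surjective and factors through a jet at $(\bj',a')$, so it satisfies
\eqref{eq:star}. We also write $\pi$ for the induced map
$T_{\bj'\bl}\to T_{\bj\bl}$. Since $\pi\Hc_{\bj'\bl}\subset\Hc_{\bj\bl}$, the first
half of \eqref{eq:star} holds for $g$.

Given $\psi\in\Hc_{\bj\bl}$, choose $\psi'\in\Hc_{\bj'\bl}$ with
$\bar g\pi\psi'=\bar g\psi$. The kernel of $\bar g$ is $\fb T_{\bj\bl}$, for an
ideal $\fb$ containing a power of the maximal ideal of $(a,b)$. Lemma
\ref{lem:rank} with $B=\Oc/\fb$ gives $\psi-\pi\psi'\in\fb\Hc_{\bj\bl}$. As $P$ is
$\Oc$-linear, we conclude that
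\[
\bar gP\psi=\bar gP\pi\psi'=\bar g\pi P\psi'
=\widetilde P_N\,\bar g\pi\psi'=\widetilde P_N\,\bar g\psi .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{prop:key}}\label{sub:key}
We need one more property of $\Cc$. Its proof goes down the chain of ideals
\eqref{eq:ker}, a device used for a related purpose in \cite{N}.

\begin{lem}\label{lem:sub}
If $N\in\Cc$ is an $\Sc_n$-module, then $N$ is a subquotient of a finite direct
sum of jets at points $(\bj,a)$ of $\Cc$ with $|\bj|\le n$.
\end{lem}
\begin{proof}
A \emph{coefficient} of a finite-dimensional module $X$ is a linear form on $U$
that vanishes on $\Ann X$. It is enough to show that each coefficient $\phi$ of
$N$ is a sum of coefficients of such jets. For then some finite sum $X$ of these
jets has $\Ann X\subset\Ann N$. So $N$ is a quotient of a sum of copies of
$U/\Ann X$, which embeds in a sum of copies of $X$.

We use induction on $n$, starting from $\Sc_{-1}=0$. Let $\lambda$ be dominant of
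height $n$, and let $\fa\subset R$ be the annihilator of $N[\lambda]$. It has
finite codimension. By Lemma \ref{lem:cell}(4), the ideal
$J=\Sc_n1_\lambda\Sc_n$ is identified with
$\Sc_n1_\lambda\otimes_R1_\lambda\Sc_n$, and with an $R$-submodule of the finitely
generated $R$-module $\mathcal E=\End_\Oc T$. The form $\phi$ vanishes on $\fa J$.
By the Artin--Rees lemma, $J\cap\fa^L\mathcal E\subset\fa J$ for some $L$. So
$\phi|_J$ extends to a linear form on $\mathcal E/\fa^L\mathcal E$. Its pullback
$\phi_\lambda$ to $U$ is a coefficient of $T/\fa^LT$.

The module $T/\fa^LT$ is a sum of jets at the points lying over the maximal
ideals $\fm\supset\fa$ of $R$. We check that these are points of $\Cc$. Some
composition factor $N'$ of $N$ has $N'[\lambda]\simeq R/\fm$. By Proposition
\ref{A:KLR}(1), $N'$ is a quotient of a cyclic module $T_\bj(a)$ at a point of
$\Cc$. The image of $u$ is non-zero, so $|\bj|\le n$. Since $\lambda$ is a weight
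of $T_\bj$, \eqref{eq:hull} forces $\wt\bj=\lambda$. Hence $a$, suitably
reordered, lies over $\fm$. The points over $\fm$ form one $G$-orbit, so they are
all points of $\Cc$.

Each $\phi_\lambda$ vanishes on $\Sc_n1_{\lambda'}\Sc_n$ for the other dominant
$\lambda'$ of height $n$. So $\phi'=\phi-\sum_\lambda\phi_\lambda$ vanishes on the
ideal \eqref{eq:ker}. The right translates of $\phi'$ span a module that is a
subquotient of a sum of copies of $N$ and of the above jets. This module lies in
$\Cc$, is an $\Sc_{n-1}$-module, and has $\phi'$ as a coefficient. The induction
hypothesis applies to it.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Let $c$ be a zero of $d_{ij}$, of multiplicity $e$. Put $t=z_2-cz_1$ and
$w=\br_{ij}(z_2/z_1)P_\bi\psi$. We must show that $t^e$ divides $w$. By
Proposition \ref{A:seq}, there is $a$ such that $W_{i,a}\simeq S_r$ and
$W_{j,ca}\simeq S_s$, with $|r-s|\le\ell$.

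\emph{Case $|r-s|=\ell$.} Here $e=1$, and the two modules are dual to each other.
So one of their two tensor products maps onto $K$. The product
$W_{j,ca}\otimes W_{i,a}$ is cyclic by Proposition \ref{A:R}, so it does not.
Hence there is a vertex $\pi:W_{i,a}\otimes W_{j,ca}\to K$. By Proposition
\ref{A:R}(3), $\br_{ij}(c)$ factors through $\pi$. Since $P_\bl=0$, equation
\eqref{eq:axiom} gives $\pi P_\bi\psi=0$. So $w$ vanishes at $t=0$.

\emph{Case $|r-s|<\ell$.} Choose $\Cc$ containing $S_r$ and $S_s$, take a general
point $b$ for $\bl$, and let $\widetilde P$ be as in Proposition \ref{prop:nat}.
Put $n'=|\varpi_i+\varpi_j|$. If $|\bj|<n'$, then $P_{\bj\bl}=0$. So by
\eqref{eq:star}, $\widetilde P$ vanishes on all jets at points $(\bj,a')$ of $\Cc$
with $|\bj|<n'$. The vanishing of $\widetilde P$ passes to direct sums and
submodules by naturality, and to quotients by Proposition \ref{prop:exact}. Lemma
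\ref{lem:sub} now gives
\begin{equation}\label{eq:van}
\widetilde P_N=0\quad\text{for every $\Sc_{n'-1}$-module $N\in\Cc$.}
\end{equation}

For $L\ge1$ let $\fa=(t^e,(z_1-a)^L)$. Let $N$ be the image of the map
\[
g:W_{i,z_1}\otimes W_{j,z_2}\longrightarrow
(W_{j,z_2}\otimes W_{i,z_1})/\fa(W_{j,z_2}\otimes W_{i,z_1})
\]
induced by $\br_{ij}$. This map factors through a jet at a point of $\Cc$. We
have $\br_{ij}u=d_{ij}(z_2/z_1)u$ and $d_{ij}(z_2/z_1)\in\fa$. So
$N[\varpi_i+\varpi_j]=0$, and $N$ is an $\Sc_{n'-1}$-module by \eqref{eq:hull}.
From \eqref{eq:star} and \eqref{eq:van} we get $\bar gP_\bi\psi=0$.

In other words, the coordinates of $w(z_1,z_2,b)$ lie in $(t^e,(z_1-a)^L)$ for
every $L$. The ring $K[z_1^{\pm1},z_2^{\pm1}]/(t^e)$ is free over
$K[z_1^{\pm1}]$, so they lie in $(t^e)$. This holds for a Zariski dense set of
points $b$. Therefore $t^e$ divides $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:commutant}]
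Replace $M$ by $U$, and $F_{n+1}$ by $\ker(U\to\Sc_n)$. Replace $\partial$ by the
zero map on the whole of $N$, so that $H(N)=N$ and \eqref{eq:H} still holds. The
module $(M/F_{n+1})[\lambda]$ becomes $1_\lambda\Sc_n$, which is free by Lemma
\ref{lem:cell}(1). So Proposition \ref{prop:gr} holds. Lemma \ref{lem:rank} is now
trivial, and Lemma \ref{lem:rot} is not needed. The rest of the proof of Theorem
\ref{thm:main} is unchanged, and $\varphi$ is an algebra homomorphism.
\end{proof}

\subsection{Relation with symmetric polynomials}
Let $U$ be of type $\slth$. There is one word of each height $n$, and $R=R_n$ is
the ring of symmetric Laurent polynomials in $z_1,\dots,z_n$. Following
\cite[\S3.1]{F6}, let $\Fc_{n,l}$ be the $\Oc$-module of symmetric polynomials in
$X_1,\dots,X_l$, of degree less than $n$ in each $X_a$, that vanish at
$X_1=q^{-2}X_2=z_r^{-1}$ for every $r$ (a condition only for $l\ge2$). By
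\cite[Lemma 3.1, Proposition 3.2]{F6} and the exchange relation given there,
$\Fc_n=\bigoplus_{l=0}^n\Fc_{n,l}$ is a $U$-stable lattice in $\TT$ containing
$T$. In it $u=1$, and $G=\mathfrak S_n$ acts by permuting the $z_r$. Put
$\Gc_n=\Fc_n^{\mathfrak S_n}$.

For $Q\in\Fc_{n+2,l+1}$ define
\[
\kappa Q=q^l\,
\frac{Q(X_1,\dots,X_l,z^{-1}\,|\,z_1,\dots,z_n,z,q^2z)}
{\prod_{a=1}^l(1-q^{-2}zX_a)(1-q^2zX_a)},
\]
and let $\kappa=0$ on $\Fc_{n+2,0}$. The vanishing conditions make $\kappa Q$ a
polynomial in the $X_a$. By the formulas in the proof of
\cite[Proposition 3.4]{F6}, the restriction of $\kappa$ to $T$ is a vertex map
multiplied by $\prod_{r\le n}(1-q^{-2}z_r/z)$. By Lemma \ref{lem:local}(2), $T$ and
$\Fc_{n+2}$ have the same localization at $(z_{n+2}-q^2z_{n+1})$. Hence $\kappa$
gives a $U$-linear map $\Gc_{n+2}\to\Gc_n\otimes K[z^{\pm1}]$.

\begin{cor}
For $\slth$ and any level, evaluation identifies $\widehat M$ with the space of
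sequences $(P_n)_{n\ge0}$, $P_n\in\Hom_{R_n}(H(\Gc_n),\Gc_n)$, such that
$\kappa P_{n+2}=P_n\kappa$ for all $n$.
\end{cor}
\begin{proof}
The lattice $\Fc_n$ contains every $T^\sigma$. It is defined by linear equations in
a free module, so it is the intersection of its localizations in codimension one.
By \eqref{eq:psi} and $G$-invariance, the $\psi_{\lambda,s}$ lie in $H(\Gc_n)$. Since
$\Gc_n[\lambda]=R_n$, they form an $R_n$-basis of it. The first non-zero member
$P_n$ of a sequence takes values in $\ker\kappa\cap\Gc_n$ (read as $\Gc_n$ if
$n\le1$), which is $\Delta$ by \cite[Proposition 3.5]{F6}. So Proposition
\ref{prop:gr} shows that evaluation is bijective on each graded piece.
\end{proof}

At level one, $H(\Gc_n)$ is zero for one parity of $n$. For the other parity it is
free of rank one, generated by the product of \cite[Proposition 3.3]{F6}. The values
of the $P_n$ on these generators are the sequences of polynomials of \cite{F6}, and
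$\kappa P_{n+2}=P_n\kappa$ is their recursion relation.

\appendix
\section{Known results used in the text}

\subsection{$R$-matrices and global bases}

\begin{prop}[{\cite{AK,K1}} for (1), (2); {\cite{KKKO}} for (3)]\label{A:R}
\leavevmode
\begin{enumerate}
\item The zeros of $d_{ij}$ have strictly positive order in $q$. In particular,
$d_{ij}(c)$ and $d_{ji}(c^{-1})$ do not both vanish.
\item $T_\bi(a)$ is cyclic if $d_{i_ri_s}(a_s/a_r)\ne0$ for all $r<s$. It is
cocyclic if $d_{i_ri_s}(a_s/a_r)\ne0$ for all $r>s$.
\item $W_{i,a}\otimes W_{j,b}$ has a unique maximal submodule, namely the kernel
of $\br_{ij}(b/a)$.
\end{enumerate}
\end{prop}

The extremal weight module $V(\lambda)$ is the universal module generated by an
extremal vector of weight $\lambda$. We use the notation of Section \ref{sub:ext}.

\begin{prop}[{\cite[\S\S4, 6]{BN}}; see also \cite{Nk,K2}]\label{A:BN}
The homomorphism $V(\lambda)\to T$ sending the generator to $u$ is injective. The
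global basis of $V(\lambda)$ has the form $\{\theta v_b\}$. Here $\theta$ runs over
a $K$-basis of $R$ containing $1$ (the products of Laurent Schur polynomials), and
$v_b$ runs over $D$ weight vectors, of which $u$ is the only one of weight
$\lambda$. For all $i$ and $r$, the subspace $e_i^rV(\lambda)$ is spanned by a
subset of the global basis.
\end{prop}

\subsection{Hernandez--Leclerc categories}
The next proposition collects properties of the affine cuspidal modules attached to
a Q-datum \cite{FO} and an adapted reduced word, or equivalently to an admissible
sequence \cite{KKOP2}. They are the fundamental modules of the category $\Cc^0$.
Part (3) expresses that they are root modules and form strongly unmixed pairs
\cite{KKOP1}.

\begin{prop}[\cite{KKOP1,KKOP2}]\label{A:seq}
There are an integer $\ell\ge1$ and a sequence $(S_r)_{r\in\Z}$ of pairwise
non-isomorphic fundamental modules with the following properties.
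\begin{enumerate}
\item If $d_{ij}(c)=0$, then for some $a$ both $W_{i,a}$ and $W_{j,ca}$ occur in the
sequence.
\item $S_{r+\ell}$ is the right dual of $S_r$, and
$S_{r+2\ell}\simeq(S_r)_{q^{2h^\vee}}$. Moreover $(S_r)_{q^2}\simeq S_s$ for some
$s>r$.
\item Let $S_r\simeq W_{i,a}$ and $S_s\simeq W_{j,b}$. If $|r-s|>\ell$, then
$d_{ij}(b/a)\ne0$. If $|r-s|=\ell$, then $d_{ij}$ vanishes to order at most one at
$b/a$.
\end{enumerate}
\end{prop}

For this sequence, let $\Cc$ be the smallest full subcategory of finite-dimensional
modules that contains $K$ and $\ell$ given consecutive members, and is closed under
tensor products, subquotients and extensions. A translate of an admissible sequence
is admissible. Hence $\Cc$ is the category $\Cc_{\mathcal Q}$ of some Q-datum
\cite{HL,FO,KKOP2}, and the following holds.

\begin{prop}\label{A:KLR}
\begin{enumerate}
\item The $\ell$ given modules are the only fundamental modules in $\Cc$. Every
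simple object of $\Cc$ is a quotient of a cyclic tensor product of them.
\item They are labelled by the positive roots of a finite root system of type $ADE$.
The module of a non-simple root $\gamma$ is a quotient of the tensor product of the
modules of two positive roots with sum $\gamma$.
\end{enumerate}
Write the module of each simple root in a fixed way as $W_{j,c}$. Call $(\bj,a)$
\emph{basic} if every $(j_r,a_r)$ is one of these pairs $(j,c)$. Let $\widehat V_m$
be the direct sum, over the basic points of length $m$, of the completions of $T_\bj$
at $a$. Let $\A_m$ be the quiver Hecke algebra of this $ADE$ type on $m$ strands, with
its usual idempotents and generators $x_r,\tau_r$. Call a left $\A_m$-module
\emph{nilpotent} if it is finite-dimensional and the $x_r$ act nilpotently.
\begin{enumerate}
\setcounter{enumi}{2}
\item $\widehat V_m$ is a $(U,\A_m)$-bimodule. The idempotents act as the projections
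onto the summands. On each summand, $x_1,\dots,x_m$ act as a regular system of
parameters of the completed local ring. The element $\tau_r$ acts as a combination of
the identity and the $r$-th exchange map, with coefficients in the fraction field of
that ring. The functors $\Phi(X)=\widehat V_m\otimes_{\A_m}X$ give an equivalence
from the direct sum over $m\ge0$ of the categories of nilpotent $\A_m$-modules to
$\Cc$.
\item Nilpotent $\A_m$-modules have projective dimension at most $m$.
\end{enumerate}
\end{prop}

The bimodule and the monoidal functor $\Phi$ were constructed in \cite{KKK}. The
equivalence is proved in \cite{Fu} for the untwisted $ADE$ types and in \cite{N} for
all types. For (1), and for the fact that $\Phi$ sends the cuspidal modules to the
fundamental ones, see \cite{KKOP1,N}. Part (2) is the image under $\Phi$ of the exact
sequence of a minimal pair \cite[\S4]{BKM}. Finally, $\A_m$ has graded global
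dimension $m$ \cite{Mc,BKM}. A simple nilpotent module is a module over the
finite-dimensional graded algebra $\A_m/(y_1,\dots,y_m)$, where the $y_r$ are the
elementary symmetric polynomials in the $x_r$. It can therefore be graded, and (4)
follows.

\end{document}
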